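# An Elementary $O(k^3\log n)$-Approximation Algorithm for Vertex-Connectivity Survivable Network Design

Claude

*Autonomous unpublished manuscript*

## Abstract

Vertex-connectivity survivable network design asks for a cheapest subgraph in which each pair $u,v$ is joined by $r(u,v)\le k$ internally vertex-disjoint paths. Chuzhoy and Khanna obtained an $O(k^3\log n)$-approximation by reducing the problem to element connectivity, which is then solved by iterative rounding of a linear program. We prove the same bound directly from the theorems of Menger and Dilworth. Our algorithm is deterministic, and every edge it buys lies on a shortest path in an auxiliary digraph. As in the original result, $n$ can be replaced by the number $\tau$ of terminals. When all non-zero requirements are equal, the same algorithm has ratio $O(k^2\log k\log\tau)$.

## 1 Introduction

An instance of the vertex-connectivity Survivable Network Design problem (VC-SNDP) consists of an undirected graph $G=(V,E)$ on $n$ vertices, edge costs $c(e)\ge0$, and an integer requirement $r(u,v)$ for every pair of vertices. A set of edges is feasible if it contains $r(u,v)$ internally vertex-disjoint $u$–$v$ paths for all $u,v$. We assume that $E$ is feasible, and look for a feasible set of least cost. We write $k$ for the largest requirement. A vertex that belongs to a pair with positive requirement is a *terminal*, and $\tau$ is the number of terminals.

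The best known ratio for general requirements is the $O(k^3\log n)$ of Chuzhoy and Khanna [4]; a derandomization was reported by Tripathi [17]. A polynomial dependence on $k$ is unavoidable under standard assumptions [2]. Better ratios are known in special cases, such as $O(k^2)$ for a single source [16]. Recently, Long, Mahabadi and Tarnawski [14] obtained $O(k+\log n)$ for raising the connectivity of selected pairs by one, when a $k$-connected spanning subgraph is free.

The proof in [4] has two parts. The first samples $O(k^3\log n)$ sets of terminals, each defining an element-connectivity instance. This part is short, particularly in its folklore form, where terminals are sampled independently at rate about $1/k$. The second part is the 2-approximation for element connectivity of Fleischer, Jain and Williamson [7], which extends Jain's iterative rounding [11]. Its simplest treatment that we know, by Chekuri and Rukkanchanunt [3], passes through hypergraphs and skew-supermodular functions. It still has to solve a linear program, describe the extreme points by laminar families, and find a large coordinate by counting. Substituting the primal-dual algorithm of [12] loses a factor of $\log k$.

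**Our results:** We give a proof that needs neither the reduction nor the rounding theorem.

**Theorem 1** *VC-SNDP has a deterministic polynomial-time $O(k^3\log\tau)$-approximation algorithm, and hence an $O(k^3\log n)$-approximation algorithm.*

The simplification concerns the complete proof. The reduction of [4] alone is shorter than Section 2, but it leaves the construction of the network to [7]. Section 2 is the entire argument. Apart from basic facts on minimum cuts and shortest paths, it cites only two theorems.

- *Menger:* two non-adjacent vertices are joined by $q$ internally disjoint paths iff no set of fewer than $q$ other vertices separates them.
- *Dilworth [5]:* a finite partial order in which every antichain has at most $q$ elements splits into at most $q$ chains. These can be found by bipartite matching.

We raise the connectivity one unit at a time, and group the unsatisfied pairs into *chains*. A single shortest path serves a whole chain. The key fact is that if a vertex set $Z$ meets both sides of every remaining cut, then $O(k^2|Z|)$ chains suffice. We therefore route chains to a small set $Z$, regroup them into fewer chains, and repeat.

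Several ingredients are borrowed. Sampling at rate about $1/k$ is the idea of [4], although here it appears only in the analysis. The closest structural result we know is Nutov's bound, quadratic in the connectivity, on the overlap of minimal tight sets [15]. Uncrossing pairs of sets goes back to Frank and Jordán [9], and laminar families of witness cuts to Williamson et al. [18]. Covering a lattice of cuts by a shortest path is classical (see Frank [8]), and Frank and Végh [10] used Dilworth's theorem for directed augmentation. Charging to balls is standard for Steiner forests [1], and rounds that shrink the number of minimal cuts appear in [6, 13]. We have not found the regrouping theorem (Theorem 3) or the resulting algorithm in earlier work.

**Organization:** Section 2 proves Theorem 1. Section 3 derives the stronger ratio for requirements in $\{0,k\}$.

## 2 The Algorithm for VC-SNDP

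Subdivide every edge and give each half of it half the cost. This changes neither the problem nor $\tau$, and it makes the terminals pairwise non-adjacent. Fix an optimal solution, of cost $\mathrm{OPT}$. We may assume $\mathrm{OPT}>0$, since otherwise the zero-cost edges are feasible. The *volume* of a vertex is the cost of the optimal edges incident to it, and the volume of a set is the sum over its vertices. Thus $V$ has volume $2\,\mathrm{OPT}$. Volumes are used only in the analysis.

Let $H$ be the graph on $V$ formed by the edges bought so far. The algorithm has phases $\ell=0,\dots,k-1$. The *demands* of phase $\ell$ are the pairs with requirement above $\ell$, each listed once and oriented as convenient. At the start of the phase every demand has $\ell$ internally disjoint paths in $H$. We show how to give every demand $\ell+1$ such paths at cost $O(k^2\log\tau)\cdot\mathrm{OPT}$.

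**Cuts.** A *separation* is a pair $A=(L_A,R_A)$ of disjoint vertex sets, its left and right sides, with no edge of $H$ between them. Its *boundary* is $\partial A=V\setminus(L_A\cup R_A)$, and its *reverse* is $\bar A=(R_A,L_A)$. For a demand $(s,t)$, an *$(s,t)$-cut* is a separation with $s\in L_A$, $t\in R_A$ and $|\partial A|=\ell$.

By Menger's theorem, the goal of the phase is to destroy all cuts. Buying edges creates no new cuts, and buying an edge between the two sides of a cut destroys it. The optimal solution has such an edge for every cut, because $r(s,t)>\ell$. Define the separations

$$A\wedge B=(L_A\cap L_B,\;R_A\cup R_B),\qquad A\vee B=(L_A\cup L_B,\;R_A\cap R_B).$$

**Lemma 1** *Let $A$ be an $(s,t)$-cut and $B$ an $(s',t')$-cut, with $s\in L_B$ and $t'\in R_A$. Then $A\wedge B$ is an $(s,t)$-cut and $A\vee B$ is an $(s',t')$-cut.*

*Proof.* The first separates $s$ from $t$ and the second separates $s'$ from $t'$, so each boundary has at least $\ell$ vertices. The two boundary sizes add up to $|\partial A|+|\partial B|=2\ell$. ∎

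In particular, if $(s,t)$ has a cut, then the $\wedge$ of all $(s,t)$-cuts is an $(s,t)$-cut. We denote it by $C(s,t)$.

To compute with cuts, take two nodes $v^{in},v^{out}$ for each vertex $v$, and encode $A$ as

$$\hat A=\{v^{out}:v\in L_A\}\cup\{v^{in}:v\notin R_A\}.$$

This turns $\wedge$ and $\vee$ into intersection and union. Add arcs $v^{in}\to v^{out}$ of capacity 1, and arcs of infinite capacity $v^{out}\to v^{in}$ for all $v$ and $u^{out}\to v^{in}$ for all $u,v$ adjacent in $H$. The node sets of finite outgoing capacity are exactly the sets $\hat A$, and the capacity is $|\partial A|$. Hence one minimum-cut computation finds $C(s,t)$, or decides whether some $(s,t)$-cut contains one given node and omits another.

**Definition 2.1** *For demands that still have cuts, write $(s,t)\preceq(s',t')$ if $s$ is on the left of every $(s',t')$-cut and $t'$ is on the right of every $(s,t)$-cut. Equivalently, $s\in L_{C(s',t')}$ and $t'\in L_{C(t,s)}$. A* chain *is a non-empty set of demands that are pairwise comparable under $\preceq$. Its* cuts *are the cuts of its demands.*

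The relation is transitive. Suppose $(s,t)\preceq(s',t')\preceq(s'',t'')$, and let $A,A',A''$ be any cuts of these three demands. By Lemma 1, both $A'\wedge A''$ and $A\vee A'$ are $(s',t')$-cuts. The first fact gives $s\in L_{A''}$, and the second gives $t''\in R_A$.

By Lemma 1, the cuts of a chain are closed under $\wedge$ and $\vee$. Reversing all demands of a chain gives a chain. A chain also remains a chain when edges are bought, since cuts only disappear. We discard demands that have no cuts left, and chains that become empty.

**Definition 2.2** *A collection of chains is* good *for a set $\mathcal D$ of demands if every cut of a demand in $\mathcal D$ is, up to reversal, a cut of one of the chains.*

The algorithm maintains a collection that is good for all demands. Initially every demand is a chain by itself. Buying edges preserves goodness. We first show how to serve one chain, and then how to reduce the number of chains.

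**Theorem 2** *Given a chain, one can compute in polynomial time a distance $\rho(v)\ge0$ for each vertex $v$, with the following properties.*

1. *For every $v$, one can find edges of total cost at most $\rho(v)$ that destroy all cuts of the chain not having $v$ on the left.*
2. *For $0\le D\le2\,\mathrm{OPT}$, the* ball *$\{v:\rho(v)\le D\}$ has volume at least $D$.*
3. *One can find edges of total cost at most $2\,\mathrm{OPT}$ that destroy all cuts of the chain.*

*Proof.* Let $s$ be the first vertex of a least demand of the chain, and $t$ the second vertex of a greatest one. Every cut of the chain has $s$ on the left and $t$ on the right. Let $\mathcal R$ be the family of encodings of these cuts. It is closed under intersection and union.

Form a digraph on the nodes $v^{in},v^{out}$. Each edge $uv$ of $G$ gives arcs $u^{out}\to v^{in}$ and $v^{out}\to u^{in}$ of length $c(uv)$. Add a *free* arc $x\to y$, of length 0, whenever every member of $\mathcal R$ containing $x$ also contains $y$. Let $\rho(v)$ be the distance from $s^{out}$ to $v^{out}$.

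A shortest path to $v^{out}$ leaves every $\hat A\in\mathcal R$ with $v\notin L_A$. No free arc leaves $\hat A$, so the path uses an edge of $G$ from $L_A$ to $R_A$. This proves (1).

Let $0\le\theta<\rho(t)$, and let $Y$ be the set of nodes within distance $\theta$ of $s^{out}$. Each $x\in Y$ lies in some member of $\mathcal R$, for otherwise $x\to t^{out}$ would be free. The smallest such member is contained in $Y$, since $x$ has a free arc to each of its nodes. So $Y$ is a union of members, and therefore $Y=\hat A$ for a cut $A$. Some optimal edge $uv$ has $u\in L_A$ and $v\in R_A$, which gives

$$\rho(u)\le\theta<\rho(u)+c(uv).\tag{$*$}$$

For $D\le\rho(t)$, the interval $[0,D)$ is thus covered by intervals of length $c(uv)$, where $uv$ is optimal and $\rho(u)\le D$. Hence the ball of radius $D$ has volume at least $D$. In particular $\rho(t)\le2\,\mathrm{OPT}$, and (3) follows from (1) with $v=t$.

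Finally, $t^{out}$ lies in no member of $\mathcal R$, so it has a free arc to every node. For $D>\rho(t)$ the ball is therefore all of $V$. This completes (2). ∎

**Theorem 3** *Let $\mathcal D$ be a set of demands, and let $Z\subseteq V$ meet both sides of every cut of every demand in $\mathcal D$. Then one can find in polynomial time at most $50k^2|Z|$ chains that are good for $\mathcal D$.*

*Proof.* A cut of a demand is *private* if no other demand of $\mathcal D$ has its ends on opposite sides of it. Equivalently, it is still a cut after the other demands are added to $H$ as edges. While some demand has no private cut, delete it from $\mathcal D$. Each of its cuts is, up to reversal, a cut of another demand, so it suffices to treat the demands that remain.

For each remaining demand $d$, consider its private cuts in both orientations, and choose one, $W_d$, with $|L_{W_d}|$ minimum. This takes two minimum-cut computations. Orient $d=(s,t)$ so that $s\in L_{W_d}$.

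Two demands that precede each other have the same cuts, which privacy rules out. So $\preceq$ is a partial order on $\mathcal D$. By Dilworth's theorem, it is enough to show that every antichain $\mathcal A$ has at most $50k^2|Z|$ members.

Mark each vertex independently with probability $1/(3k)$. A demand $d=(s,t)\in\mathcal A$ *survives* if $s$ and $t$ are marked and no vertex of $\partial W_d\cup\partial C(s,t)\cup\partial C(t,s)$ is marked. This set has fewer than $3k$ vertices and contains neither $s$ nor $t$. So $d$ survives with probability at least

$$\frac1{9k^2}\Big(1-\frac1{3k}\Big)^{3k-1}\ge\frac1{25k^2}.$$

Fix a marking with at least $|\mathcal A|/(25k^2)$ survivors. We claim that the non-empty sets $L_{W_d}\cap Z$ of the survivors are distinct, and that any two are disjoint or nested. A family of this kind has at most $2|Z|$ members, so the claim proves the theorem.

Let $d=(s,t)$ and $d'=(s',t')$ be two survivors, with chosen cuts $W,W'$ and $|L_W|\le|L_{W'}|$.

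*The sets are disjoint or nested.* The vertices $s',t'$ avoid $\partial W$, and $W$ is private, so they lie on the same side of $W$. Let $U\in\{W,\bar W\}$ have $s',t'$ on its right. Likewise, let $U'\in\{W',\bar W'\}$ have $s,t$ on its right.

By Lemma 1, $U\wedge\bar U'$ is a cut of $d$ in one of its orientations. Any demand that it separates is separated by $U$ or $U'$, and so is $d$ or $d'$. It has both ends of $d'$ on its right, so it is private for $d$. Symmetrically, $U'\wedge\bar U$ is private for $d'$. By the choice of $W$ and $W'$,

$$|L_U\cap R_{U'}|\ge|L_W|,\qquad |L_{U'}\cap R_U|\ge|L_{W'}|\ge|L_W|.$$

If $U=\bar W$, the second inequality gives $L_W\subseteq L_{U'}$, which is impossible because $s\in L_W\cap R_{U'}$. So $U=W$, and the first inequality gives $L_W\subseteq R_{U'}$. Hence either $L_W$ and $L_{W'}$ are disjoint, or

$$L_W\subseteq L_{W'},\qquad s,t\in L_{W'},\qquad s',t'\in R_W.$$

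*The sets are distinct.* Only the nested case needs an argument. Since $d\not\preceq d'$, we have $s\notin L_{C(s',t')}$ or $t'\notin L_{C(t,s)}$. The boundaries of these two cuts contain no marked vertex, so $s\in R_{C(s',t')}$ or $t'\in R_{C(t,s)}$. By Lemma 1, in the first case $C(s',t')\wedge\bar W$ is an $(s',t')$-cut, and in the second $C(t,s)\wedge W'$ is a $(t,s)$-cut. In both cases the left side of this cut lies in $L_{W'}\cap R_W$, and it meets $Z$. So $L_{W'}\setminus L_W$ contains a vertex of $Z$. ∎

We can now describe a phase. Put $w=400k^2$. While the current number $N$ of chains is at least $2w$, perform the following *round*.

1. Apply Theorem 2 to each chain and to its reverse. Every radius $D$ now defines $2N$ balls.
2. For a given $D$, start with $Z=\emptyset$. While some vertex lies in at least $w$ balls not yet hit by $Z$, add the first such vertex to $Z$. Call $D$ *successful* if at most $N/2$ balls remain unhit. Take the least successful $D$ among the computed distances, with its set $Z$.
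3. For each chain whose two balls are both hit, choose a vertex of $Z$ in each ball, and buy the corresponding edges from Theorem 2(1).
4. Apply Theorem 3 to $Z$ and the demands of the chains handled in Step 3. Replace these chains by the resulting ones.

Once fewer than $2w$ chains remain, destroy all their cuts using Theorem 2(3).

**Theorem 4** *A round costs at most $8w\cdot\mathrm{OPT}$ and leaves a good collection of at most $3N/4$ chains.*

*Proof.* Consider the radius $D^*=4w\cdot\mathrm{OPT}/N\le2\,\mathrm{OPT}$. Every ball has volume at least $D^*$, and at the end of the greedy procedure every vertex lies in fewer than $w$ unhit balls. So at most $w\cdot2\,\mathrm{OPT}/D^*=N/2$ balls are unhit, and $D^*$ is successful. The largest computed distance not exceeding $D^*$ defines the same balls. Hence Step 2 finds some $D\le D^*$, and Step 3 costs at most $2ND^*=8w\cdot\mathrm{OPT}$.

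After Step 3, every remaining cut of a handled chain has a vertex of $Z$ on each side. So Theorem 3 applies, and the new collection is good. Each vertex of $Z$ hit at least $w$ new balls, so $|Z|\le2N/w$. Step 4 therefore produces at most $50k^2\cdot2N/w=N/4$ chains. At most $N/2$ chains were not handled. ∎

A phase starts with at most $\tau^2$ chains, so it has $O(\log\tau)$ rounds. Its last step costs at most $4w\cdot\mathrm{OPT}$ and, since the collection is good, leaves no cut. Each phase thus runs in polynomial time and costs $O(k^2\log\tau)\cdot\mathrm{OPT}$. Summing over the $k$ phases proves Theorem 1. ∎

## 3 The Algorithm for VC-SNDP with Uniform Requirements

Suppose that every requirement is $0$ or $k$, where $k\ge2$. The pairs with requirement $k$ may be arbitrary. We run the same algorithm, and sharpen its analysis by the usual scaling argument for augmentation.

**Theorem 5** *On such instances, phase $\ell$ costs $O(k^2\log\tau)\cdot\mathrm{OPT}/(k-\ell)$.*

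*Proof.* Let $j=k-\ell$, and consider an $(s,t)$-cut. At least $j$ of the $k$ optimal $s$–$t$ paths avoid its boundary, so at least $j$ optimal edges join its two sides. Every $\theta<\rho(t)$ therefore satisfies $(*)$ for at least $j$ edges.

The proof of Theorem 2 now shows that a ball of radius $D\le2\,\mathrm{OPT}/j$ has volume at least $jD$, and that part (3) costs at most $2\,\mathrm{OPT}/j$. In the proof of Theorem 4, the radius $D^*/j$ is then successful. So the cost bounds for each round and for the last step are divided by $j$. ∎

Summing over $j=1,\dots,k$ gives the following.

**Corollary 1** *VC-SNDP with requirements in $\{0,k\}$ has a deterministic $O(k^2\log k\log\tau)$-approximation algorithm.*

## References

[1] P. Berman and C. Coulston. On-line algorithms for Steiner tree problems. STOC 1997.

[2] T. Chakraborty, J. Chuzhoy and S. Khanna. Network design for vertex connectivity. STOC 2008.

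[3] C. Chekuri and T. Rukkanchanunt. A note on the Survivable Network Design Problem. arXiv:1608.02515.

[4] J. Chuzhoy and S. Khanna. An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design. *Theory of Computing* 8:401–413, 2012. arXiv:0812.4442.

[5] R. P. Dilworth. A decomposition theorem for partially ordered sets. *Annals of Mathematics* 51, 1950.

[6] J. Fakcharoenphol and B. Laekhanukit. An $O(\log^2k)$-approximation algorithm for the $k$-vertex connected spanning subgraph problem. STOC 2008.

[7] L. Fleischer, K. Jain and D. P. Williamson. Iterative rounding 2-approximation algorithms for minimum-cost vertex connectivity problems. *J. Computer and System Sciences* 72, 2006.

[8] A. Frank. *Connections in Combinatorial Optimization.* Oxford University Press, 2011.

[9] A. Frank and T. Jordán. Minimal edge-coverings of pairs of sets. *J. Combinatorial Theory B* 65, 1995.

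[10] A. Frank and L. Végh. An algorithm to increase the node-connectivity of a digraph by one. *Discrete Optimization* 5, 2008.

[11] K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. *Combinatorica* 21, 2001.

[12] K. Jain, I. Măndoiu, V. V. Vazirani and D. P. Williamson. A primal-dual schema based approximation algorithm for the element connectivity problem. SODA 1999.

[13] G. Kortsarz and Z. Nutov. Approximating $k$-node connected subgraphs via critical graphs. *SIAM J. Computing* 35, 2005.

[14] Y. Long, S. Mahabadi and J. Tarnawski. Online vertex connectivity augmentation. arXiv:2611.15669.

[15] Z. Nutov. Approximating node-connectivity augmentation problems. *Algorithmica* 63, 2012.

[16] Z. Nutov. Approximating minimum-cost connectivity problems via uncrossable bifamilies. *ACM Transactions on Algorithms* 9, 2012.

[17] P. Tripathi. A deterministic algorithm for the vertex connectivity survivable network design problem. arXiv:1004.1208.

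[18] D. P. Williamson, M. X. Goemans, M. Mihail and V. V. Vazirani. A primal-dual approximation algorithm for generalized Steiner network problems. *Combinatorica* 15, 1995.
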